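# A short proof of completeness and expressive power for causal team logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbero and Yang axiomatized three logics of interventionist counterfactuals and dependencies, over causal teams and over generalized causal teams, and determined which classes of causal teams they define. We give a short, self-contained proof of these theorems. A causal model is replaced by its *table*, which records how each variable responds to interventions on all the others. Maximal consistent sets have tables too, and interventions act on both kinds of table in the same way. A single canonical team then serves for both extended languages and both semantics.

**Keywords:** causal teams, interventionist counterfactuals, dependence atoms, canonical models.

## 1 Introduction

An interventionist counterfactual tells what would happen if some variables were cut off from their causes and held at prescribed values. Its logic over a single causal model was developed by Galles and Pearl [9], Halpern [10] and Briggs [7]. Barbero and Sandu [3, 4] evaluated counterfactuals on *causal teams*, that is, sets of models with common structural equations. There the basic language $\mathcal{CO}$ can be extended with an intuitionistic disjunction, giving $\mathcal{CO}_\sqcup$, or with dependence atoms, giving $\mathcal{COD}$.

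Barbero and Yang [5] proved that their natural deduction systems for these languages are complete, both over causal teams and over *generalized* causal teams, whose members may have different equations. They also characterized the definable classes. Their argument has several layers:

- The completeness of $\mathcal{CO}$ is imported from [4].
- It is lifted to $\mathcal{CO}_\sqcup$ by a normal form and the disjunction property, and to $\mathcal{COD}$ by a parallel argument.
- The passage to causal teams and the expressivity results rest on a study of equations up to dummy arguments, with a characterization theorem, chosen representatives and a partial union operation.

The journal version [6] follows the same plan, and we know of no shorter one.

Here we reprove completeness (Theorems 4.6, 5.4 and 5.7) and the characterizations (Theorems 4.1 and 5.1) from the definitions. Our strategy is to treat exogenous variables as constant functions and to give every function all variables as arguments. A model becomes a table with a unique fixed point, and an intervention overwrites some entries. Nested counterfactuals then need no reduction, and equivalence of models becomes equality of tables. One induction handles both extensions, without a normal form or the disjunction property. Under the uniformity axioms the canonical team is already a causal team, so no transfer between the semantics is needed.

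Several ingredients are borrowed. Reading structural functions off a maximal consistent set is Halpern's idea [10]. The sets $\Sigma_a$ below are the usual successors in a canonical Kripke model, used for interventions in [2]. Teams of maximal consistent sets come from inquisitive logic [8]. Eliminating one nonclassical occurrence at a time appears in [11] and [1]. The counting formula $\Xi^T$ is adapted from [11, 5]. Our contribution is the organization around tables and the resulting shortcuts.

Section 2 fixes the languages and their semantics, and Section 3 introduces tables. Section 4 treats $\mathcal{CO}$, and Section 5 its two extensions.

## 2 Syntax and semantics

### 2.1 Formal languages

Fix a finite nonempty set $\mathrm{Dom}$ of variables, each with a finite nonempty range $\mathrm{Ran}(V)$. An **antecedent** $a,b,\dots$ is a finite conjunction of equations $V=v$ with $v\in\mathrm{Ran}(V)$, read up to order. It is **consistent** if it gives no variable two values. We write $[a]\varphi$ for the counterfactual $a\mathrel{\Box\!\!\to}\varphi$. If $a$ is empty, $[a]\varphi$ is just $\varphi$. The languages are:

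- $\mathcal{CO}$: $\ \alpha::= V=v\mid\neg\alpha\mid\alpha\wedge\alpha\mid\alpha\vee\alpha\mid[a]\alpha$
- $\mathcal{CO}_\sqcup$: $\ \varphi::=\alpha\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid[a]\varphi\mid\varphi\sqcup\varphi$
- $\mathcal{COD}$: $\ \varphi::=\alpha\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid[a]\varphi\mid\mathrm{dep}(\mathbf X;Y)$

The letters $\alpha,\beta,\gamma$ always denote $\mathcal{CO}$-formulas. We write $\mathrm{dep}(Y)$ when the sequence $\mathbf X$ is empty, $\bot$ for $V=v\wedge\neg V=v$, and $\alpha\supset\varphi$ for $\neg\alpha\vee\varphi$. Empty disjunctions are $\bot$ and empty conjunctions are $\neg\bot$.

### 2.2 Causal teams and generalized causal teams

An **assignment** gives each variable a value in its range. A **system of functions** $\mathcal F$ declares some variables *endogenous* and the rest *exogenous*. It equips each endogenous $V$ with parents $PA_V\subseteq\mathrm{Dom}\setminus\{V\}$ and a function $\mathcal F_V:\mathrm{Ran}(PA_V)\to\mathrm{Ran}(V)$. As in [5], the parent graph is assumed acyclic.

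A **model** is a pair $m=(s,\mathcal F)$, where $s$ is an assignment with $s(V)=\mathcal F_V(s(PA_V))$ for all endogenous $V$. For consistent $a$, the model $m_a$ is obtained as follows. The variables of $a$ become exogenous and take the prescribed values. The other exogenous variables keep their values, and the remaining variables are recomputed along the graph.

**Definition 2.1.** A **generalized causal team**, or simply a **team**, is a set $T$ of models. It is a **causal team** if its members have the same system of functions. Put $T_a=\{m_a:m\in T\}$. Satisfaction is defined by:

- $T\models V=v$ iff every member assigns $v$ to $V$.
- $T\models\mathrm{dep}(\mathbf X;Y)$ iff members agreeing on $\mathbf X$ agree on $Y$.
- $T\models\neg\alpha$ iff $\{m\}\not\models\alpha$ for all $m\in T$.
- $T\models\varphi\wedge\psi$ iff $T$ satisfies both formulas, and $T\models\varphi\sqcup\psi$ iff it satisfies at least one.
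- $T\models\varphi\vee\psi$ iff $T=T_1\cup T_2$ with $T_1\models\varphi$ and $T_2\models\psi$.
- $T\models[a]\varphi$ iff $a$ is inconsistent or $T_a\models\varphi$.

We write $m\models\varphi$ for $\{m\}\models\varphi$, and $\models^g$, $\models^c$ for entailment over all teams and over causal teams.

In [5] a causal team is a pair $(T^-,\mathcal F)$. We identify it with $\{(s,\mathcal F):s\in T^-\}$, which leaves every clause unchanged. Thus there is only one empty causal team, as in [6]. Causal teams are closed under subsets and interventions.

Immediate inductions give three properties. The empty team satisfies every formula. Satisfaction is **downward closed**. Finally, $\mathcal{CO}$-formulas are **flat**: $T\models\alpha$ iff $m\models\alpha$ for all $m\in T$. Consequently $T\models\alpha\supset\varphi$ iff $\{m\in T:m\models\alpha\}\models\varphi$.

**Definition 2.2.** A **choice formula** is a formula $\varphi_1\sqcup\varphi_2$ or a dependence atom. The **instances** of $\varphi_1\sqcup\varphi_2$ are $\varphi_1$ and $\varphi_2$. The instances of $\mathrm{dep}(\mathbf X;Y)$ are
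$$\iota_h:=\bigvee_{\mathbf x\in\mathrm{Ran}(\mathbf X)}\big(\mathbf X=\mathbf x\wedge Y=h(\mathbf x)\big),\qquad h:\mathrm{Ran}(\mathbf X)\to\mathrm{Ran}(Y).$$
For empty $\mathbf X$ these are the equations $Y=y$. A **context** $C$ is a formula with one empty place, outside all negations, and $C(\theta)$ is the result of filling it with $\theta$.

The **rank** of a formula counts its occurrences of $\sqcup$ and of dependence atoms. The formulas of rank 0 are those of $\mathcal{CO}$. Every other formula is of the form $C(\theta)$ with $\theta$ a choice formula, and replacing $\theta$ by an instance lowers the rank.

**Lemma 2.3.** For a choice formula $\theta$, $T\models C(\theta)$ iff $T\models C(\theta')$ for some instance $\theta'$.

*Proof.* For the trivial context this restates the clause for $\theta$. Proceed by induction on $C$. The clauses for $\wedge,\sqcup,\vee,[a]$ use the subformula containing $\theta$ once, under conjunctions, disjunctions and existential quantifiers only. All of these commute with "for some instance", since instances always exist. ∎

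## 3 Characterizing models by tables

### 3.1 Tables and equivalence

**Definition 3.1.** A **table** $f$ has, for each variable $V$, an **entry** $f_V$, which is a function from assignments to $\mathrm{Ran}(V)$. A **fixed point** of $f$ is an assignment $t$ with $t(V)=f_V(t)$ for all $V$. For consistent $a$, the table $f\langle a\rangle$ results from replacing $f_V$ by the constant $v$ for each conjunct $V=v$ of $a$. The table of a model $m=(s,\mathcal F)$ is
$$f^m_V(t)=\begin{cases}\mathcal F_V(t(PA_V))&\text{if $V$ is endogenous,}\\ s(V)&\text{otherwise.}\end{cases}$$

Tables $f,g$ are **similar** if, for each $V$, either $f_V=g_V$ or both entries are constant. Two models have similar tables exactly when their systems have the same nonconstant functions up to dummy arguments. This is the relation $\mathcal F\sim\mathcal G$ of [5]. Teams are **equivalent** if each member of either team is matched in the other by a model with the same assignment and a similar table.

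Write $\mathrm{tab}(T)=\{f^m:m\in T\}$. For an assignment $t$, let $t_{-V}$ be the antecedent $\bigwedge_{W\ne V}W=t(W)$.

**Lemma 3.2.** Let $m=(s,\mathcal F)$ be a model.

1. $s$ is the unique fixed point of $f^m$.
2. $f^{m_a}=f^m\langle a\rangle$ for consistent $a$.
3. $m\models[t_{-V}]V=v$ iff $f^m_V(t)=v$.
4. Teams $S,T$ are equivalent iff $\mathrm{tab}(S)=\mathrm{tab}(T)$, and then they satisfy the same formulas.

*Proof.* (1) Clearly $s$ is a fixed point. Each entry depends only on the parents of its variable, so any two fixed points agree, by induction along the graph.

(2) This is the definition of $m_a$.

(3) The assignment $u$ of $m_{t_{-V}}$ agrees with $t$ outside $V$. By (1) and (2), $u(V)=f^m_V(u)=f^m_V(t)$.

(4) Equal tables have the same fixed point. Conversely, similar tables with a common fixed point are equal, since that point determines the constant entries. This proves the first claim. By (1), (2) and induction on formulas, models with the same table satisfy the same $\mathcal{CO}$-formulas. Flatness extends this to equivalent teams, and Lemma 2.3 extends it to every rank. ∎

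### 3.2 Characterizing sets of tables

Define
$$\delta^m:=\bigwedge_{V,t}[t_{-V}]V=f^m_V(t),\qquad \delta^T:=\bigvee_{m\in T}\delta^m,\qquad \chi_1:=\bigwedge_V\Big(\mathrm{dep}(V)\wedge\bigwedge_t[t_{-V}]\mathrm{dep}(V)\Big).$$
Let $\chi_k$ be the $\vee$-disjunction of $k$ copies of $\chi_1$. For nonempty $T$ with $|\mathrm{tab}(T)|=k+1$, put
$$\Xi^T:=\chi_k\vee\neg\delta^T,\qquad \Xi^T_\sqcup:=\bigsqcup_{m\in T}\neg\delta^m.$$

**Lemma 3.3.** $S\models\delta^T$ iff $\mathrm{tab}(S)\subseteq\mathrm{tab}(T)$. For nonempty $T$, each of $\Xi^T$ and $\Xi^T_\sqcup$ holds in $S$ iff $\mathrm{tab}(T)\not\subseteq\mathrm{tab}(S)$.

*Proof.* By Lemma 3.2(3), $n\models\delta^m$ iff $f^n=f^m$. This gives the claims for $\delta^T$ and $\Xi^T_\sqcup$. By Lemma 3.2(1) and (3), $\chi_1$ says that a team has at most one table, so $\chi_k$ says that it has at most $k$. Hence $\Xi^T$, which amounts to $\delta^T\supset\chi_k$, says that at most $k$ of the $k+1$ tables of $T$ occur in $S$. ∎

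## 4 Characterizing $\mathcal{CO}$

### 4.1 Expressivity

In Theorems 4.1 and 5.1, "team" may be read throughout as "causal team" or throughout as "generalized causal team". A formula **defines** the class of teams satisfying it. A class $\mathcal K$ is **flat** if, for every team $T$, we have $T\in\mathcal K$ iff $\{m\}\in\mathcal K$ for all $m\in T$.

**Theorem 4.1.** A nonempty class of teams is definable in $\mathcal{CO}$ iff it is flat and closed under equivalence.

*Proof.* Necessity follows from flatness and Lemma 3.2(4). Conversely, let $M=\{m:\{m\}\in\mathcal K\}$. Closure under equivalence gives $m\models\delta^M$ iff $m\in M$. By flatness, $\delta^M$ defines $\mathcal K$. ∎

### 4.2 Deduction system

Let $a*b$ be obtained from $a$ by deleting the equations on variables of $b$ and then conjoining $b$. For $X\ne Y$, let $X\leadsto Y$ be the disjunction of all formulas
$$[c]\big([X=x]Y=y\ \wedge\ [X=x']Y=y'\big),$$
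where $x\neq x'$, $y\ne y'$, and $c$ gives values to a possibly empty set of variables other than $X,Y$.

**Definition 4.2** ([5]). The system for $\mathcal{CO}$ has the usual rules $\wedge$I, $\wedge$E, $\vee$I, $\vee$E, $\neg$I, $\neg$E and RAA. The conclusions of $\vee$E, $\neg$I and RAA must be $\mathcal{CO}$-formulas. The other rules are as follows.

| Rule | Premises | Conclusion |
|---|---|---|
| ValDef | none | $\bigvee_{v\in\mathrm{Ran}(V)}V=v$ |
| ValUnq | $V=v$, with $v\ne v'$ | $\neg V=v'$ |
| Eff | none | $[a\wedge V=v]V=v$ |
| Cmp | $[a]W=w$ and $[a]\gamma$, with $\gamma$ counterfactual-free | $[a\wedge W=w]\gamma$ |
| $\Box\bot$E | $[a]\bot$, with $a$ consistent | $\varphi$ |
| $\bot\Box$E | none, with $a$ inconsistent | $[a]\varphi$ |
| $\Box$Sub | $[a]\varphi$ and a derivation of $\psi$ from $\varphi$ alone | $[a]\psi$ |
| $\Box\wedge$I | $[a]\varphi$ and $[a]\psi$ | $[a](\varphi\wedge\psi)$ |
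| $\neg\Box$E | $\neg[a]\alpha$ | $[a]\neg\alpha$ |
| Extr | $[a][b]\varphi$, with $a$ consistent | $[a*b]\varphi$ |
| Recur | $X_1\leadsto X_2,\dots,X_{k-1}\leadsto X_k$, with $k\ge2$ distinct variables | $\neg(X_k\leadsto X_1)$ |
| Exp | $[a\wedge b]\varphi$, with no variable in both $a$ and $b$ | $[a][b]\varphi$ |
| $\Box\vee$Dst (invertible) | $[a](\varphi\vee\psi)$ | $[a]\varphi\vee[a]\psi$ |

Finally, Ctr and Wk delete and insert a repeated conjunct in an antecedent.

The side conditions of $\Box\bot$E and $\Box$Sub are not printed in [5], but soundness requires them.

**Proposition 4.3.** These rules are sound in all three languages and both semantics.

*Proof.* The rules $\vee$E, $\neg$I, RAA and $\neg\Box$E hold by downward closure and flatness. The rules $\vee$I, $\neg$E and $\Box\bot$E hold by the empty team property. For $\Box\vee$Dst, the covers of $T_a$ are exactly the images of the covers of $T$.

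For Extr and Exp, let $a,b$ be consistent, since otherwise the conclusions are trivial. Then $(m_a)_b$ and $m_{a*b}$ have the same system and the same table, so they are equal.

For Cmp, suppose that $m_a$ assigns $w$ to $W$. Its assignment is then a fixed point of $f^m\langle a\wedge W=w\rangle$, so it is also the assignment of $m_{a\wedge W=w}$.

For Recur, it suffices to see that $m\models X\leadsto Y$ makes $X$ an ancestor of $Y$. Otherwise the tables of $(m_c)_{X=x}$ and $(m_c)_{X=x'}$ agree at $Y$ and all its ancestors. Their fixed points then agree there too, by induction along the graph, which contradicts $y\ne y'$.

The remaining rules are immediate from the semantic clauses. ∎

We turn to completeness. From now on $\Sigma$ denotes a maximal consistent set of $\mathcal{CO}$-formulas. The system contains classical propositional logic, so $\Sigma$ is deductively closed and respects $\neg,\wedge,\vee$. Moreover, Lindenbaum's lemma gives
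$$\Gamma\vdash\alpha\iff\alpha\in\Sigma\text{ for every }\Sigma\supseteq\Gamma.\tag{1}$$
By ValDef and ValUnq there is a unique assignment $s^\Sigma$ whose equations belong to $\Sigma$.

For consistent $a$, put $\Sigma_a=\{\alpha:[a]\alpha\in\Sigma\}$. This is again maximal consistent. That is trivial for empty $a$. Otherwise $\Sigma_a$ is nonempty by Eff, deductively closed by $\Box\wedge$I and $\Box$Sub, consistent by $\Box\bot$E, and maximal by $\neg\Box$E. For consistent $a,b$, Extr gives $(\Sigma_a)_b\subseteq\Sigma_{a*b}$, so by maximality
$$(\Sigma_a)_b=\Sigma_{a*b}.\tag{2}$$

Define the table $g^\Sigma$ by letting $g^\Sigma_V(t)$ be the unique $v$ with $(V=v)\in\Sigma_{t_{-V}}$. An entry **depends on** $X$ if it takes different values on two assignments that differ only at $X$.

**Lemma 4.4.**

1. $s^\Sigma$ is a fixed point of $g^\Sigma$.
2. $g^{\Sigma_a}=g^\Sigma\langle a\rangle$ for consistent $a$.
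3. The relation "$g^\Sigma_Y$ depends on $X$" is acyclic.

*Proof.* (1) Write $s=s^\Sigma$. For empty $a$, we have $[a]W=s(W)\in\Sigma$ for all $W$. By Cmp, this property survives adding an equation of $s$ to $a$. So it holds for $a=s_{-V}$, whence $g^\Sigma_V(s)=s(V)$.

(2) By equation (2), $g^{\Sigma_a}_V(t)$ is the value of $V$ in $\Sigma_{a*t_{-V}}$. If $V$ does not occur in $a$, then $a*t_{-V}=t_{-V}$, and this value is $g^\Sigma_V(t)$. If $V=v$ is a conjunct of $a$, it is also a conjunct of $a*t_{-V}$, and the value is $v$ by Eff.

(3) Suppose that $t,t'$ differ only at $X$ and that $y=g^\Sigma_Y(t)$ differs from $y'=g^\Sigma_Y(t')$. Then $X\ne Y$. Let $c$ list the values of $t$ outside $\{X,Y\}$. By equation (2), $\Sigma_c$ contains $[X=t(X)]Y=y$ and $[X=t'(X)]Y=y'$. Hence $\Sigma$ contains $X\leadsto Y$. A shortest cycle would therefore contradict Recur. ∎

Define a system $\mathcal F^\Sigma$ as follows. A variable $V$ is endogenous iff $g^\Sigma_V$ is nonconstant. Its parents are then the variables on which $g^\Sigma_V$ depends, and $\mathcal F^\Sigma_V(t(PA_V))=g^\Sigma_V(t)$. This is well defined, because the other arguments can be changed one at a time without changing the value.

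By Lemma 4.4(1) and (3), $m^\Sigma:=(s^\Sigma,\mathcal F^\Sigma)$ is a model with table $g^\Sigma$. We call it a **canonical model**. Its system is read off the nonconstant entries alone, so
$$\text{canonical models with similar tables have the same system of functions.}\tag{3}$$

**Lemma 4.5.** If $f^m=g^\Sigma$, then $m\models\alpha$ iff $\alpha\in\Sigma$.

*Proof.* We use induction on $\alpha$, for all $m$ and $\Sigma$ at once. The assignment of $m$ is $s^\Sigma$, by uniqueness of the fixed point, and this settles equations. The Boolean cases are immediate. Let $\alpha=[a]\beta$. If $a$ is inconsistent, both sides hold, by $\bot\Box$E. Otherwise
$$f^{m_a}=f^m\langle a\rangle=g^\Sigma\langle a\rangle=g^{\Sigma_a},$$
so the induction hypothesis gives $m_a\models\beta$ iff $\beta\in\Sigma_a$. ∎

**Theorem 4.6 (Completeness).** For any set $\Gamma\cup\{\alpha\}$ of $\mathcal{CO}$-formulas, $\Gamma\vdash\alpha$ iff $\Gamma\models^g\alpha$ iff $\Gamma\models^c\alpha$.

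*Proof.* Soundness is Proposition 4.3. If $\Gamma\nvdash\alpha$, then by (1) some $\Sigma\supseteq\Gamma$ omits $\alpha$. By Lemma 4.5, the causal team $\{m^\Sigma\}$ is a counterexample. ∎

## 5 Extensions of $\mathcal{CO}$

### 5.1 Expressive power of $\mathcal{CO}_\sqcup$ and $\mathcal{COD}$

**Theorem 5.1.** For a nonempty class $\mathcal K$ of teams, the following are equivalent:

1. $\mathcal K$ is downward closed and closed under equivalence.
2. $\mathcal K$ is definable in $\mathcal{CO}_\sqcup$.
3. $\mathcal K$ is definable in $\mathcal{COD}$.

*Proof.* Definable classes satisfy (1), by downward closure and Lemma 3.2(4). Assume (1). There are finitely many teams outside $\mathcal K$, and all are nonempty. We claim that both $\bigwedge_{T\notin\mathcal K}\Xi^T_\sqcup$ and $\bigwedge_{T\notin\mathcal K}\Xi^T$ define $\mathcal K$.

By Lemma 3.3, a team outside $\mathcal K$ falsifies its own conjunct. If $S\in\mathcal K$ falsified the conjunct of $T$, then $\{m\in S:f^m\in\mathrm{tab}(T)\}$ would be a subteam of $S$ equivalent to $T$. This would put $T$ in $\mathcal K$. ∎

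### 5.2 Axiomatizing both languages over generalized causal teams

**Definition 5.2** ([5]). Both systems contain the rules of Definition 4.2, commutativity and associativity of $\vee$ ($\vee$Com, $\vee$Ass), and:

- $\vee$Sub: from $\varphi\vee\psi$ and a derivation of $\varphi'$ from $\varphi$, infer $\varphi'\vee\psi$.

The system for $\mathcal{CO}_\sqcup$ adds the usual, unrestricted disjunction rules $\sqcup$I and $\sqcup$E, and:

- $\vee\sqcup$Dst: from $\varphi\vee(\psi_1\sqcup\psi_2)$, infer $(\varphi\vee\psi_1)\sqcup(\varphi\vee\psi_2)$.
- $\Box\sqcup$Dst: from $[a](\psi_1\sqcup\psi_2)$, infer $[a]\psi_1\sqcup[a]\psi_2$.

The system for $\mathcal{COD}$ adds instead:

- DepI$_0$: from $X=x$, infer $\mathrm{dep}(X)$.
- DepI: from a derivation of $\mathrm{dep}(Y)$ from $\mathrm{dep}(X_1),\dots,\mathrm{dep}(X_n)$, infer $\mathrm{dep}(\mathbf X;Y)$.
- DepE: from $\mathrm{dep}(\mathbf X;Y)$ and all $\mathrm{dep}(X_i)$, infer $\mathrm{dep}(Y)$.
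- Dep$_0$E: from $C(\mathrm{dep}(X))$ and derivations of $\psi$ from each $C(X=x)$, infer $\psi$.

Subderivations may use side assumptions, except in $\Box$Sub. We write $\vdash^g$ for derivability in the system of the language under discussion.

These rules are sound in both semantics. The distribution rules and Dep$_0$E follow from Lemma 2.3, and $\vee$Sub from downward closure. For DepI, apply the subderivation to each pair of members that agree on $\mathbf X$. The other rules are immediate.

**Lemma 5.3.** Let $\theta$ be a choice formula.

1. $C(\theta')\vdash^g C(\theta)$ for each instance $\theta'$.
2. If $\Gamma,C(\theta')\vdash^g\psi$ for each instance $\theta'$, then $\Gamma,C(\theta)\vdash^g\psi$.

*Proof.* Contexts are monotone: $\varphi\vdash^g\varphi'$ implies $C(\varphi)\vdash^g C(\varphi')$. This follows by induction on $C$, using $\vee$Sub, $\vee$Com, $\Box$Sub and the rules for $\wedge$ and $\sqcup$. So for (1) it suffices to derive $\theta$ from $\theta'$.

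Let $\theta=\varphi_1\sqcup\varphi_2$. Then (1) is $\sqcup$I. For (2), we have $C(\theta)\vdash^g C(\varphi_1)\sqcup C(\varphi_2)$ by induction on $C$. The steps for $\wedge$ and $\sqcup$ use their introduction and elimination rules. The steps for $\vee$ and $[a]$ use monotonicity and the distribution rules, with $\vee$Com where needed. Now apply $\sqcup$E.

For $\theta=\mathrm{dep}(Y)$, the two claims are DepI$_0$ and Dep$_0$E.

Let $\theta=\mathrm{dep}(\mathbf X;Y)$ with $\mathbf X$ nonempty. For (1), by DepI it suffices to derive $\mathrm{dep}(Y)$ from $\iota_h$ and the atoms $\mathrm{dep}(X_i)$. By Dep$_0$E we may replace these atoms by equations $\mathbf X=\mathbf x$. Classical reasoning with ValUnq then gives $Y=h(\mathbf x)$, and DepI$_0$ applies.

For (2), ValDef yields $\bigvee_{\mathbf x}\mathbf X=\mathbf x$ classically. In the presence of $\theta$, each disjunct yields $\mathrm{dep}(Y)$, by DepI$_0$ and DepE. So $\vee$Sub and $\vee$Com give
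$$\theta\vdash^g\theta^*:=\bigvee_{\mathbf x}\big(\mathbf X=\mathbf x\wedge\mathrm{dep}(Y)\big).$$
Hence $C(\theta)\vdash^g C(\theta^*)$. Applying Dep$_0$E to each displayed occurrence of $\mathrm{dep}(Y)$ leaves exactly the cases $C(\iota_h)$. ∎

**Theorem 5.4 (Completeness).** For any set $\Gamma\cup\{\psi\}$ of $\mathcal{CO}_\sqcup$-formulas, or of $\mathcal{COD}$-formulas, $\Gamma\vdash^g\psi$ iff $\Gamma\models^g\psi$. If $\Gamma\nvdash^g\psi$, there is a counterexample consisting of canonical models.

*Proof.* Soundness was checked above. Suppose $\Gamma\nvdash^g\psi$. Since derivations are finite, $\Gamma$ extends to a set $\Delta$ that is maximal with $\Delta\nvdash^g\psi$. Then $\Delta$ is deductively closed, and
$$C(\theta)\in\Delta\iff C(\theta')\in\Delta\text{ for some instance }\theta'.\tag{4}$$
The direction from right to left is Lemma 5.3(1). If no $C(\theta')$ is in $\Delta$, then each of them derives $\psi$ together with $\Delta$, by maximality. So does $C(\theta)$, by Lemma 5.3(2), and hence $C(\theta)\notin\Delta$.

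Let
$$T=\{m^\Sigma:\Sigma\supseteq\Delta\cap\mathcal{CO}\}.$$
We show by induction on rank that $T\models\varphi$ iff $\varphi\in\Delta$. For rank 0, flatness and Lemma 4.5 show that $T\models\alpha$ iff $\alpha$ lies in every $\Sigma\supseteq\Delta\cap\mathcal{CO}$. By (1) and deductive closure, this means $\alpha\in\Delta$. For $\varphi=C(\theta)$, Lemma 2.3 and (4) reduce both sides to the same formulas $C(\theta')$ of lower rank.

Thus $T\models\Gamma$ and $T\not\models\psi$. ∎

### 5.3 Axiomatizing both languages over causal teams

For a system of functions $\mathcal F$, let $\Phi^{\mathcal F}$ be the conjunction of the formulas

- $\eta(V):=\bigwedge_t[t_{-V}]V=\mathcal F_V(t(PA_V))$, for $V$ endogenous;
- $\xi(V):=\bigwedge_{v,t}(V=v\supset[t_{-V}]V=v)$, for $V$ exogenous or with $\mathcal F_V$ constant.

Let $\beta(V)$ be the disjunction of all formulas $[t_{-V}]V=v\wedge[t'_{-V}]V=v'$, where $v\ne v'$ and $t,t'$ differ at exactly one variable, which is not $V$.

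**Definition 5.5** ([5]). The relation $\vdash^c$ is obtained by adding a set $U$ of axioms to the systems of Definition 5.2. For $\mathcal{CO}_\sqcup$, $U$ consists of
$$\mathsf{Unf}:\quad\bigsqcup_{\mathcal F}\Phi^{\mathcal F}.$$
For $\mathcal{COD}$, it consists of
$$\mathsf{1Fun}:\quad\bigwedge_V\Big(\beta(V)\supset\bigwedge_t[t_{-V}]\mathrm{dep}(V)\Big),$$
$$\mathsf{NoMix}:\quad\bigwedge_V\bigwedge\big\{\Xi^{\{m,n\}}:m\models\beta(V),\ n\not\models\beta(V)\big\}.$$

In [5], $\mathsf{NoMix}$ applies to the pair $\{m,n\}$ a formula that is spelled out only for causal teams. Our $\Xi^{\{m,n\}}$ expresses its intended meaning. The argument below works for any version that holds in all causal teams and fails in $\{m,n\}$.

**Lemma 5.6.** Every causal team satisfies $U$. The tables of a team satisfying $U$ are pairwise similar.

*Proof.* We read the axioms through Lemma 3.2(3). In a model $m=(s,\mathcal G)$, the formula $\eta(V)$ says that $f^m_V$ is the function given by $\mathcal F_V$. The formula $\xi(V)$ says that $f^m_V$ is constantly $s(V)$, which by Lemma 3.2(1) just means that it is constant. So every model with system $\mathcal F$ satisfies $\Phi^{\mathcal F}$, and any two models of $\Phi^{\mathcal F}$ have similar tables. This proves both claims for $\mathsf{Unf}$.

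Next, $\beta(V)$ says that $f^m_V$ is nonconstant. So $\mathsf{1Fun}$ says that, for each $V$, the nonconstant $V$-entries in the team coincide. By Lemma 3.3, $\mathsf{NoMix}$ says that constant and nonconstant $V$-entries do not both occur. Together they say exactly that the tables are pairwise similar, which is true in a causal team. ∎

**Theorem 5.7 (Completeness).** For any set $\Gamma\cup\{\psi\}$ of $\mathcal{CO}_\sqcup$-formulas, or of $\mathcal{COD}$-formulas, $\Gamma\vdash^c\psi$ iff $\Gamma\models^c\psi$.

*Proof.* Soundness follows from the soundness of the earlier rules and Lemma 5.6. If $\Gamma\nvdash^c\psi$, then $\Gamma\cup U\nvdash^g\psi$. Theorem 5.4 gives a team of canonical models that satisfies $\Gamma\cup U$ but not $\psi$. Its tables are pairwise similar by Lemma 5.6, so by (3) it is a causal team. ∎

## 6 Conclusion

The causal content of the completeness theorems lies in the two identities $f^{m_a}=f^m\langle a\rangle$ and $g^{\Sigma_a}=g^\Sigma\langle a\rangle$, together with uniqueness of fixed points. Teams add one induction on rank, which is the same for both extensions.

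The completeness proofs never use Ctr, Wk, Exp, $\Box\vee$Dst or $\vee$Ass. These five rules can therefore be removed without changing what is derivable. Like the original argument, ours assumes a finite signature and acyclic equations.
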